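\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\su}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\om}{\omega}
\newcommand{\ov}{\overline}
\newcommand{\lng}{\langle}
\newcommand{\rng}{\rangle}
\newcommand{\cf}{\operatorname{cf}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\keywords{Shelah's revised GCH, ZFC, topological partition relation,
  Hausdorff space, tightness, filtrations, strongly compact cardinal}

\begin{document}
\title{Splitting Hausdorff spaces in ZFC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ne\v set\v ril and R\"odl proved in 1977 that for every $T_1$ space $Y$
and every cardinal $\tau$ there is a $T_1$ space which contains a
monochromatic copy of $Y$ under every coloring of its points by $\tau$
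colors. The problem whether Hausdorff spaces have the same property is
answered here negatively in ZFC: every Hausdorff space is a union of
countably many subspaces, none of which contains a copy of the ordinal
$\beth_\om$ or of any compact space of tightness at least $\beth_\om$.
The proof rests on Shelah's revised GCH theorem and on Kojman's method
of filtrations.

For the variant of the problem with two colors, a negative answer is
derived from the existence of a strongly compact cardinal.
\end{abstract}

\maketitle

\section{Introduction}

A splitting theorem is usually proved by presenting a structure as a
continuous union of smaller closed pieces and treating one piece at a
time. When the closure operations have infinitely many arguments, the
sizes of the pieces depend on powers $\lambda^\kappa$, and so theorems
of this kind have traditionally carried a hypothesis on cardinal
arithmetic.

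Shelah's revised GCH theorem \cite{sh460} supplies equations which need
no such hypothesis: for each $\lambda\ge\beth_\om$, the revised power
$\lambda^{[\kappa]}$ equals $\lambda$ for all sufficiently large regular
$\kappa<\beth_\om$. Kojman \cite{kojman} observed that these equations
suffice for building filtrations when the operation is anti-monotone,
because it then has to be applied only to a dense family of
$\kappa$-sets. In this way he extended Miller's theorem on almost
disjoint families to infinite parameters in ZFC. Related results were
obtained by Soukup \cite{soukup}.

We apply this idea to convergence. Passing to the limit of a transfinite
sequence in a Hausdorff space is an anti-monotone operation, in the
sense that every cofinal subsequence already determines the limit. The
splitting theorem of \cite{kojman} does not apply here, since it needs
sets of size $\beth_\om(\nu)$ which are determined by $\nu$ of their
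points, whereas the closure of $\nu$ points has size at most $2^{2^\nu}$.
We use the revised GCH differently. We iterate the filtration until it
becomes a well-ordering, and we color each point by the place from which
the equations hold for its predecessors.

Section \ref{density} collects the arithmetic. Section
\ref{filtrations} contains the filtration theorem and the well-ordering
theorem, which concern arbitrary set operations. The topological results
are in Section \ref{spaces}.

\medbreak
For topological spaces $X,Y$ and a cardinal $\tau$, the relation
$X\to(Y)^1_\tau$ means that whenever $X$ is partitioned into $\tau$
pieces, one piece contains a homeomorphic copy of $Y$. Ne\v set\v ril and
R\"odl \cite{nr} proved that for every $T_1$ space $Y$ and every $\tau$
there is a $T_1$ space $X$ with $X\to(Y)^1_\tau$, and raised the problem
whether the same is true of Hausdorff spaces; see the survey
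\cite{weiss2}. Weiss \cite{weiss1} showed that under $V=L$ the Cantor
set is a counterexample. Shelah \cite{sh668} showed that, relative to a
supercompact cardinal, some Hausdorff space may contain a Cantor set in
one piece of each partition into two. To our knowledge all negative
answers so far have used additional axioms, and it has not been known
whether a positive answer is consistent.

Theorem \ref{main} and Corollary \ref{nr} settle the problem in ZFC: no
Hausdorff space $X$ satisfies $X\to(Y)^1_\om$ if $Y$ is the ordinal
$\beth_\om$ or a compact Hausdorff space of tightness at least
$\beth_\om$.

One may also ask the question with the number of colors fixed at two.
We do not settle this variant in ZFC alone. We prove in Theorem
\ref{two} that a strongly compact cardinal settles it, again negatively.

\section{Arithmetic of density}\label{density}

In this section and the next, $\mu$ is a singular strong limit cardinal
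and $\kappa$ ranges over the infinite regular cardinals below $\mu$. A
statement holds for \emph{almost all} $\kappa$ if the set of $\kappa$
for which it fails is bounded in $\mu$. The main case is
$\mu=\beth_\om$.

\begin{definition}
\begin{enumerate}
\item A family $\mathcal D\su[V]^\kappa$ is \emph{dense} in $[V]^\kappa$
  if every $A\in[V]^\kappa$ includes a member of $\mathcal D$. The least
  size of a dense family in $[\lambda]^\kappa$ is denoted by
  $\mathcal D(\lambda,\kappa)$.
\item The \emph{revised power} $\lambda^{[\kappa]}$ is the least size of
  a family $\mathcal P\su[\lambda]^\kappa$ such that every
  $A\in[\lambda]^\kappa$ is covered by fewer than $\kappa$ members of
  $\mathcal P$.
\end{enumerate}
\end{definition}

If $\mathcal D$ is dense in $[V]^\kappa$ and $U\su V$, then
$\mathcal D\cap[U]^\kappa$ is dense in $[U]^\kappa$. Hence for every set
$U$ of size at most $\lambda$ there is a dense family in $[U]^\kappa$ of
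size at most $\mathcal D(\lambda,\kappa)$.

\begin{theorem}[Shelah's revised GCH theorem \cite{sh460}]\label{rgch}
If $\lambda\ge\mu$, then $\lambda^{[\kappa]}=\lambda$ for almost all
$\kappa$.
\end{theorem}

We need the theorem in the following form, which is taken from
\cite{kojman}.

\begin{lemma}\label{dense}
If $\lambda\ge\mu$, then $\mathcal D(\lambda,\kappa)\le\lambda$ for
almost all $\kappa$.
\end{lemma}

\begin{proof}
Let $\mathcal P$ witness $\lambda^{[\kappa]}=\lambda$ and put
$\mathcal D=\bigcup\{[P]^\kappa:P\in\mathcal P\}$. Then
$|\mathcal D|\le\lambda\cdot2^\kappa=\lambda$. As $\kappa$ is regular,
every $A\in[\lambda]^\kappa$ meets some $P\in\mathcal P$ in $\kappa$
points, and $A\cap P\in\mathcal D$.
\end{proof}

The next lemma is standard, and is used only in Section \ref{twocolors}.
It follows from Solovay's theorem \cite{solovay} (see also
\cite[Theorem 20.8]{jech}): if $\nu$ is strongly compact, $\theta>\nu$
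is singular and $2^{\cf\theta}<\theta$, then
$\theta^{\cf\theta}=\theta^+$.

\begin{lemma}\label{sch}
Suppose $\nu$ is strongly compact and $\theta\ge2^\nu$. Then
$\theta^\nu=\theta$ if $\cf\theta>\nu$, and $\theta^\nu=\theta^+$
otherwise.
\end{lemma}

\begin{proof}
By induction on $\theta$, the case $\theta=2^\nu$ being clear. Let
$\theta>2^\nu$. The induction hypothesis gives
$\tau^\nu\le\max\{2^\nu,\tau^+\}\le\theta$ for all $\tau<\theta$. If
$\cf\theta>\nu$, every function from $\nu$ to $\theta$ is bounded, so
$\theta^\nu=\theta$. Otherwise $\theta$ is singular and
$\tau^\nu<\theta$ for all $\tau<\theta$, so
$\theta^\nu=\theta^{\cf\theta}=\theta^+$.
\end{proof}

\section{Filtrations and well-orderings}\label{filtrations}

A \emph{filtration} of a set $V$ is a $\su$-increasing sequence of sets
of size less than $|V|$ which starts with $\emptyset$, is continuous at
limits and has union $V$. The differences of consecutive terms are its
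\emph{layers}. They partition $V$.

\begin{definition}\label{closed}
\begin{enumerate}
\item A \emph{$\mu$-operation} on $V$ is a function
  $F:[V]^{<\mu}\to[V]^{\le\mu}$ such that $Z\su Z'$ implies
  $F(Z)\su F(Z')$.
\item A set $D\su V$ is \emph{$\kappa$-closed} under $F$ if for every
  $A\in[D]^\kappa$ there is $Z\in[A]^\kappa$ with $F(Z)\su D$.
\item $D$ is \emph{almost closed} under $F$ if it is $\kappa$-closed
  for almost all $\kappa$.
\end{enumerate}
\end{definition}

The connection with \cite{kojman} is that a $\kappa$-closed set is
closed under the operation $A\mapsto\bigcap\{F(Z):Z\in[A]^\kappa\}$,
which is anti-monotone on $[V]^\kappa$. When $F$ is the closure
operation of a Hausdorff space, this operation sends a convergent
injective $\kappa$-sequence to its limit.

Every set of size less than $\mu$ is almost closed, since it has no
subsets of size $\kappa$ when $\kappa$ is large. The next lemma is a
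variant of the filtration theorem of \cite{kojman}, and of a lemma on
chains of models which is credited there to Shelah.

\begin{lemma}\label{filtration}
If $F$ is a $\mu$-operation on $V$ and $|V|>\mu$, then $V$ has a
filtration by almost closed sets.
\end{lemma}

\begin{proof}
Let $\lambda=|V|$ and $V=\{v_\alpha:\alpha<\lambda\}$. We define an
increasing and continuous sequence $\lng E_\alpha:\alpha<\lambda\rng$
with $E_0=\emptyset$ and $|E_\alpha|\le\mu+|\alpha|$.

As soon as $E_\beta$ is defined, let $d(\beta,\kappa)$, for each
$\kappa$, be the least size of a dense family in $[E_\beta]^\kappa$, and
fix such a family $\{Z^{\beta,\kappa}_i:i<d(\beta,\kappa)\}$. It is
empty if $|E_\beta|<\kappa$. Put
\[
E_{\alpha+1}=E_\alpha\cup\{v_\alpha\}\cup
\bigcup\bigl\{F(Z^{\beta,\kappa}_i):\beta,i\le\alpha,\ \kappa<\mu,\
i<d(\beta,\kappa)\bigr\}.
\]
This adds at most $\mu+|\alpha|$ points.

Let $\delta$ be a limit ordinal with $\mu\le\delta<\lambda$. By Lemma
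\ref{dense}, almost all $\kappa$ satisfy
\[
\mathcal D(|\delta|,\kappa)\le|\delta|\quad\text{and}\quad
\kappa\ne\cf\delta.
\]
Fix such a $\kappa$ and let $A\in[E_\delta]^\kappa$. Since $\kappa$ is
regular and differs from $\cf\delta$, there is $\beta<\delta$ with
$|A\cap E_\beta|=\kappa$. Choose $i<d(\beta,\kappa)$ with
$Z^{\beta,\kappa}_i\su A$. From $|E_\beta|\le|\delta|$ we get
$d(\beta,\kappa)\le|\delta|$, so $i<\delta$. Therefore
\[
F(Z^{\beta,\kappa}_i)\su E_{\max\{\beta,i\}+1}\su E_\delta.
\]
Thus $E_\delta$ is almost closed. The empty set, followed by the sets
$E_\delta$ for limit $\delta\in[\mu,\lambda)$, is the required
filtration.
\end{proof}

We now filter the layers in turn. Iterated filtrations are familiar from
the method of Davies trees \cite{davies}. What matters here is that each
point passes through only finitely many of them, so that only finitely
many exceptional sets of cardinals $\kappa$ are accumulated.

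\begin{theorem}[Well-orderings with almost closed segments]\label{order}
For every $\mu$-operation $F$ on a set $V$ there is a well-ordering
$\prec$ of $V$ such that $V_{\prec x}:=\{y\in V:y\prec x\}$ is almost
closed under $F$ for every $x\in V$.
\end{theorem}

\begin{proof}
By induction on $|V|$, for all $\mu$-operations simultaneously. If
$|V|\le\mu$, order $V$ in type at most $\mu$. Every $V_{\prec x}$ then
has size less than $\mu$.

Assume $|V|>\mu$ and fix a filtration as in Lemma \ref{filtration}. For
each layer $L$, the function $F_L(Z)=F(Z)\cap L$ is a $\mu$-operation on
$L$, and $|L|<|V|$. Well-order $L$ by applying the induction hypothesis
to $F_L$. Let $\prec$ be the concatenation of these orderings along the
filtration.

Let $x\in V$ belong to the layer $L=D'\sm D$, where $D\su D'$ are
consecutive terms of the filtration, and let $P=\{y\in L:y\prec x\}$.
Then $V_{\prec x}=D\cup P$. For almost all $\kappa$, both $D$ and $D'$
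are $\kappa$-closed under $F$, and $P$ is $\kappa$-closed under $F_L$.
We show that $D\cup P$ is $\kappa$-closed under $F$ for every such
$\kappa$.

Let $A\in[D\cup P]^\kappa$. If $|A\cap D|=\kappa$, there is
$Z\in[A\cap D]^\kappa$ with $F(Z)\su D$. Otherwise $|A\cap P|=\kappa$.
Choose $Z_0\in[A\cap P]^\kappa$ with $F(Z_0)\cap L\su P$, and then
$Z\in[Z_0]^\kappa$ with $F(Z)\su D'$. As $F(Z)\su F(Z_0)$, we have
$F(Z)\cap L\su P$. Hence $F(Z)\su D\cup P$.
\end{proof}

\section{Splitting Hausdorff spaces}\label{spaces}

Bernstein's construction splits the real line into two sets, neither of
which contains a Cantor set. Weiss \cite{weiss1} extended it to all
Hausdorff spaces, using assumptions on singular cardinals of countable
cofinality which hold in $L$. Further splitting theorems for families
of closed sets were proved, also under additional axioms, by Bregman,
Shapirovskij and \v Sostak \cite{bss} and by Hajnal, Juh\'asz and Shelah
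\cite{hjs}. By Shelah's result \cite{sh668}, the extension for the Cantor
set is not provable in ZFC, granted the consistency of a supercompact
cardinal. We obtain an absolute theorem by turning to larger spaces $Y$.

Ordinals carry the order topology. A map is \emph{closed} if it sends
closed sets to closed sets. The \emph{tightness} $t(Y)$ is the least
infinite cardinal $\theta$ such that every point in the closure of a
set $A\su Y$ is in the closure of a subset of $A$ of size at most
$\theta$. A sequence $\lng y_\beta:\beta<\theta\rng$ is \emph{free} if
for each $\alpha<\theta$ the sets $\{y_\beta:\beta<\alpha\}$ and
$\{y_\beta:\alpha\le\beta<\theta\}$ have disjoint closures. We use two
classical facts, both of which can be found in \cite{juhasz}:
\begin{enumerate}
\item[(a)] (Posp\'\i\v sil) Every subset $Z$ of a Hausdorff space
  satisfies $|\ov Z|\le2^{2^{|Z|}}$.
\item[(b)] (Arhangel'ski\u\i) A compact Hausdorff space of tightness
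  greater than an infinite cardinal $\kappa$ contains a free sequence of
  length $\kappa^+$.
\end{enumerate}

\begin{theorem}\label{main}
Let $\mu$ be a singular strong limit cardinal. Every Hausdorff space $X$
is the union of an increasing family of subspaces $X_\kappa$, indexed by
the infinite regular cardinals $\kappa<\mu$, such that for each
$\kappa$:
\begin{enumerate}
\item[$(i)$] no subspace of $X_\kappa$ admits a closed map onto
  $\kappa^+$; in particular, $X_\kappa$ contains no copy of $\kappa^+$;
\item[$(ii)$] every compact subspace of $X_\kappa$ has tightness at most
  $\kappa$.
\end{enumerate}
\end{theorem}

\begin{proof}
By (a), $F(Z)=\ov Z$ is a $\mu$-operation on $X$. Let $\prec$ be given
by Theorem \ref{order} and define
\[
X_\kappa=\{x\in X: X_{\prec x}\text{ is $\kappa'$-closed for all regular }
\kappa'\in[\kappa,\mu)\}.
\]
These sets increase with $\kappa$ and cover $X$.

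To prove $(i)$, suppose that $S\su X_\kappa$ and that $f:S\to\kappa^+$
is a closed surjection. For $\alpha<\kappa^+$ let $x_\alpha$ be the
$\prec$-least point of $f^{-1}\{\alpha\}$, and let
\[
B_\alpha=\{\beta<\alpha:x_\beta\prec x_\alpha\}.
\]

We claim that $B_\alpha$ is bounded in $\alpha$ whenever
$\cf\alpha=\kappa$. If not, choose $B\su B_\alpha$ of order type
$\kappa$ and cofinal in $\alpha$. The set $\{x_\beta:\beta\in B\}$ is a
subset of size $\kappa$ of $X_{\prec x_\alpha}$, which is
$\kappa$-closed because $x_\alpha\in X_\kappa$. So there is
$B'\in[B]^\kappa$ such that $Z=\{x_\beta:\beta\in B'\}$ satisfies
$\ov Z\su X_{\prec x_\alpha}$. The set $f[S\cap\ov Z]$ is closed in
$\kappa^+$ and includes $B'$, which is cofinal in $\alpha$. Hence it
contains $\alpha$. This gives a point $y\in S$ with $f(y)=\alpha$ and
$y\prec x_\alpha$, contrary to the choice of $x_\alpha$.

By the claim and Fodor's lemma, there are $\gamma<\kappa^+$ and a
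stationary set $T\su\kappa^+\sm\gamma$ such that $B_\alpha\su\gamma$ for
all $\alpha\in T$. If $\beta<\alpha$ are in $T$, then
$\beta\notin B_\alpha$, so $x_\alpha\prec x_\beta$. This is impossible,
as $T$ is infinite and $\prec$ is a well-ordering.

To prove $(ii)$, suppose that $C\su X_\kappa$ is compact and
$t(C)>\kappa$. By (b) there is a free sequence
$\lng y_\beta:\beta<\kappa^+\rng$ in $C$. Let $H\su C$ be the closure of
its range, and let $H_\alpha$ be the closure of
$\{y_\beta:\beta\le\alpha\}$. By freeness, each $H_\alpha$ is clopen in
$H$. Define $f:H\to\kappa^++1$ by letting $f(y)$ be the least $\alpha$
with $y\in H_\alpha$, and $f(y)=\kappa^+$ if there is none. Then
$f(y_\alpha)=\alpha$ and $f^{-1}[0,\alpha]=H_\alpha$ for all
$\alpha<\kappa^+$. So $f$ is continuous, and since $H$ is compact, $f$
is closed. The restriction of $f$ to the full preimage of $[0,\kappa^+)$
is then a closed map onto $\kappa^+$, which contradicts $(i)$.
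\end{proof}

\begin{corollary}\label{nr}
Every Hausdorff space can be partitioned into countably many pieces,
none of which contains a copy of the ordinal $\beth_\om$ or a compact
subspace of tightness at least $\beth_\om$. In particular, if $Y$ is one
of the spaces
\[
\beth_\om,\qquad \beth_\om+1,\qquad \{0,1\}^{\beth_\om},\qquad
[0,1]^{\beth_\om},
\]
then no Hausdorff space $X$ satisfies $X\to(Y)^1_\om$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{main} with $\mu=\beth_\om$. The sets
$X_{(\beth_n)^+}$ for $n<\om$ cover $X$; make them disjoint. Each of the
four spaces contains a copy of $\kappa^+$ for every $\kappa<\beth_\om$.
\end{proof}

Thus the theorem of Ne\v set\v ril and R\"odl fails for every class of
Hausdorff spaces which contains one of these four spaces, for example
the regular, the normal and the compact Hausdorff spaces.

The next corollary shows that two natural weakenings of their theorem
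fail as well. One cannot obtain a copy with a fixed small number of
colors, and one cannot obtain closed copies even when $X$ is allowed to
be an arbitrary space.

\begin{corollary}
\begin{enumerate}
\item Let $\tau$ be an infinite regular cardinal and let $\mu>\tau$ be a
  strong limit cardinal of cofinality $\tau$. Every Hausdorff space has
  a coloring by $\tau$ colors in which every copy of $\mu$ receives
  $\tau$ different colors.
\item Every topological space $X$ has a coloring by countably many colors
  in which no copy of $\beth_\om+1$ that is closed in $X$ is
  monochromatic.
\end{enumerate}
\end{corollary}

\begin{proof}
For (1), fix regular cardinals $\lng\kappa_i:i<\tau\rng$ increasing to
$\mu$, and color $x$ by the least $i$ with $x\in X_{\kappa_i}$. A set
with fewer than $\tau$ colors lies in some $X_{\kappa_i}$, so it contains
no copy of $\mu$.

For (2), let $\mu=\beth_\om$ and define the sets $X_\kappa$ as in Theorem
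\ref{main} from the $\mu$-operation
\[
F(Z)=\bigcup\{\ov{Z'}:Z'\su Z,\ |\ov{Z'}|\le\mu\}.
\]
If $K$ is a closed copy of $\mu+1$, then $\ov Z\su F(Z)$ for all
$Z\in[K]^{<\mu}$. Hence the proof of $(i)$, applied to the copy of
$\kappa^+$ inside $K$, shows that $K\not\su X_\kappa$ for every $\kappa$.
\end{proof}

\subsection{The need for large tightness}

Friedman \cite{friedman} proved that every stationary subset of $\om_1$
contains a copy of each countable ordinal. So $\om_1\to(\alpha)^1_\om$
for all $\alpha<\om_1$. Martin's Maximum implies that every stationary
subset of $\{\delta<\om_2:\cf\delta=\om\}$ contains a copy of $\om_1$
\cite{fms}, and hence that $\om_2\to(\om_1)^1_\om$. Relative to a
supercompact cardinal, then, $\beth_\om$ cannot be replaced by $\om_1$
in Corollary \ref{nr}.

Neither can tightness be replaced by cardinality. Let $A(\theta)$ be the
one-point compactification of a discrete space of size $\theta$. The
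following is a standard tree argument, in the spirit of \cite{nr}.

\begin{claim}
For all infinite cardinals $\theta$ and $\tau$ there is a compact
Hausdorff space $X$ with $X\to(A(\theta))^1_\tau$.
\end{claim}

\begin{proof}
Let $T={}^{<\tau^+}\theta$ and $X=\{0,1\}^T$. Identify $t\in T$ with the
characteristic function of the set of its initial segments of successor
length. Let $c:X\to\tau$. Call $\xi<\theta$ \emph{good for $t$} if some
extension of $t^\frown\xi$ has color $c(t)$.

Suppose that for every $t$ some $\xi$ is not good for $t$. Then we can
build an increasing continuous sequence $\lng t_\alpha:\alpha<\tau^+\rng$
in $T$ such that no extension of $t_{\alpha+1}$ has color $c(t_\alpha)$.
The colors $c(t_\alpha)$ are pairwise distinct, which is absurd.

So there is $t$ for which every $\xi<\theta$ is good. Choose an extension
$s_\xi$ of $t^\frown\xi$ with $c(s_\xi)=c(t)$. The points $s_\xi$ differ
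from $t$ on pairwise disjoint nonempty sets of coordinates. Hence
$\{t\}\cup\{s_\xi:\xi<\theta\}$ is a monochromatic copy of $A(\theta)$.
\end{proof}

\subsection{Two colors}\label{twocolors}

The number of colors in Theorem \ref{main} comes from the exceptional
cardinals in Theorem \ref{rgch}. Above a strongly compact cardinal the
arithmetic is regular enough to combine filtrations with Bernstein's
construction, as was done for small spaces $Y$ in \cite{weiss1,hjs}. We
need a space $Y$ in which every set of size $\nu$ has the largest
possible closure.

For the rest of this section $\nu$ is strongly compact, so every
$\nu$-complete filter extends to a $\nu$-complete ultrafilter. Let
$\rho=2^{2^\nu}$, and note that $\rho^\nu=\rho>\nu^+$. Let $Y_\nu$ be
the subspace of $\beta\nu$ consisting of the $\nu$-complete
ultrafilters.

\begin{lemma}\label{growth}
$|Y_\nu|=\rho$, and every $Z\in[Y_\nu]^\nu$ has closure of size $\rho$
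in $Y_\nu$.
\end{lemma}

\begin{proof}
The first statement follows from Hausdorff's construction of independent
families. Let $I$ be the set of pairs $(a,P)$ with $a\in[\nu]^{<\nu}$
and $P\su\mathcal P(a)$. As $\nu$ is inaccessible, $|I|=\nu$. For
$S\su\nu$ let $I_S=\{(a,P)\in I:S\cap a\in P\}$. Any fewer than $\nu$
distinct subsets of $\nu$ have distinct traces on some
$a\in[\nu]^{<\nu}$. It follows that each of the $\rho$ ways of choosing
$I_S$ or $I\sm I_S$ for every $S\su\nu$ generates a proper
$\nu$-complete filter. These filters extend to distinct $\nu$-complete
ultrafilters.

Now let $Z\in[Y_\nu]^\nu$. Fix a nonprincipal $\nu$-complete ultrafilter
$\mathcal W$ on $Z$ and let
\[
q=\{A\su\nu:\{p\in Z:A\in p\}\in\mathcal W\}\in Y_\nu.
\]
By recursion on $\xi<\nu$ we choose $p_\xi\in Z$ and pairwise disjoint
sets $A_\xi\in p_\xi\sm q$. At stage $\xi$, the set
$B=\nu\sm\bigcup_{\eta<\xi}A_\eta$ belongs to $q$ by $\nu$-completeness.
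So there is $p_\xi\in Z\sm\{q\}$ with $B\in p_\xi$, and then a subset
$A_\xi$ of $B$ which belongs to $p_\xi$ but not to $q$.

For $u\in Y_\nu$ let $u^*=\{A\su\nu:\{\xi:A\in p_\xi\}\in u\}$. This is a
$\nu$-complete ultrafilter in the closure of $Z$. For $S\su\nu$ we have
$S\in u$ if and only if $\bigcup_{\xi\in S}A_\xi\in u^*$. Hence
$u\mapsto u^*$ is injective.
\end{proof}

Let $X$ be a Hausdorff space and $W\su X$. Closures are taken in $X$.
Call $E\su W$ \emph{full in $W$} if $\ov Z\cap W\su E$ for every
$Z\in[E]^\nu$.

\begin{lemma}\label{full}
If $|W|=\lambda>\rho$, then $W$ has a filtration
$\lng D_\alpha:\alpha<\lambda\rng$ in which every $D_{\alpha+1}$ is a
union of at most $\nu$ sets that are full in $W$.
\end{lemma}

\begin{proof}
By (a), $|\ov Z|\le\rho$ whenever $|Z|=\nu$. Closing off in $\nu^+$
steps, we see that each $E\su W$ lies in a full set of size at most
$(|E|+\rho)^\nu$.

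Let $\theta\ge\rho$ and $D\in[W]^{\le\theta}$. We show that $D$ is
included in a set of size at most $\theta$ which is a union of at most
$\nu$ full sets. If $\theta^\nu=\theta$, one full set suffices.
Otherwise $\theta>\rho$, and Lemma \ref{sch} gives $\cf\theta\le\nu$ and
$\tau^\nu<\theta$ for all $\tau<\theta$. Write $D$ as a union of
$\cf\theta$ sets of size less than $\theta$, and enlarge each of them to
a full set of size less than $\theta$.

Now enumerate $W=\{w_\alpha:\alpha<\lambda\}$, and obtain $D_{\alpha+1}$
by applying this to $D_\alpha\cup\{w_\alpha\}$ with
$\theta=\rho+|\alpha|$.
\end{proof}

\begin{theorem}\label{two}
Suppose $\nu$ is strongly compact. Every Hausdorff space $X$ has a
coloring by $2^{2^\nu}$ colors in which every copy of $Y_\nu$ receives
all colors. In particular, no Hausdorff space $X$ satisfies
$X\to(Y_\nu)^1_2$.
\end{theorem}

\begin{proof}
Say that a copy $K\su X$ of $Y_\nu$ is \emph{rich in} a set $W\su X$ if
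$|K\cap W|=\rho$ and every $A\in[K\cap W]^{\nu^+}$ has a subset $A'$ of
size $\nu^+$ such that
\[
|K\cap\ov Z\cap W|=\rho\quad\text{for all }Z\in[A']^\nu.
\]
By Lemma \ref{growth}, every copy is rich in $X$. It therefore suffices
to prove, by induction on $|W|$, that every $W\su X$ has a coloring
$c:W\to\rho$ with $c[K\cap W]=\rho$ for all copies $K$ that are rich in
$W$.

Assume first that $|W|\le\rho$. Let $\mathcal R$ be the family of all
sets of size $\rho$ of the form $K\cap\ov Z\cap W$, where $K$ is a copy
of $Y_\nu$ and $Z\in[K\cap W]^\nu$. We check that $|\mathcal R|\le\rho$.
If $e:Y_\nu\to K$ is a homeomorphism and $Z'=e^{-1}[Z]$, then
$K\cap\ov Z$ is the image under $e$ of the closure of $Z'$ in $Y_\nu$.
As $X$ is Hausdorff, this image is determined by the restriction of $e$
to $Z'$. There are at most $\rho^\nu=\rho$ functions from subsets of
$Y_\nu$ of size $\nu$ into $W$.

By a recursion of length at most $\rho$, choose pairwise distinct points
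$x_{R,\xi}\in R$ for $R\in\mathcal R$ and $\xi<\rho$. Put
$c(x_{R,\xi})=\xi$, and color the other points arbitrarily. A copy which
is rich in $W$ includes a member of $\mathcal R$, so it receives all
colors.

Assume now that $|W|=\lambda>\rho$. Fix a filtration as in Lemma
\ref{full} and put $D_\lambda=W$. Color each layer
$L_\alpha=D_{\alpha+1}\sm D_\alpha$ by the induction hypothesis. It
remains to show that a copy $K$ which is rich in $W$ is rich in some
layer. For every $\alpha<\lambda$ we have:
\begin{enumerate}
\item[$(*)$] each $A\in[K\cap D_{\alpha+1}]^{\nu^+}$ has a subset $A'$ of
  size $\nu^+$ such that $|K\cap\ov Z\cap D_{\alpha+1}|=\rho$ for all
  $Z\in[A']^\nu$.
\end{enumerate}
Indeed, $\nu^+$ points of $A$ lie in a single full set
$E\su D_{\alpha+1}$. Apply the richness of $K$ in $W$ to these points to
get $A'\su E$. Then $\ov Z\cap W\su D_{\alpha+1}$ for all
$Z\in[A']^\nu$.

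Let $\gamma\le\lambda$ be least with $|K\cap D_\gamma|=\rho$. Clearly
$\gamma>0$. Suppose $\gamma$ is a limit. An increasing union of sets of
size at most $\nu$ has size at most $\nu^+<\rho$, so
$|K\cap D_{\alpha+1}|\ge\nu^+$ for some $\alpha<\gamma$. By $(*)$ we get
$|K\cap D_{\alpha+1}|=\rho$, contrary to the minimality of $\gamma$.

Hence $\gamma=\alpha+1$ for some $\alpha$, and $|K\cap D_\alpha|<\rho$.
Removing $K\cap D_\alpha$ from a set of size $\rho$ leaves a set of size
$\rho$. So $|K\cap L_\alpha|=\rho$, and $(*)$ shows that $K$ is rich in
$L_\alpha$.
\end{proof}

The same proof works for $\nu=\aleph_0$ and $Y_\nu=\beta\om$ under the
Singular Cardinals Hypothesis. That case is close to the results of
\cite{hjs}, and we claim no novelty for it.

\bigbreak
\noindent\textbf{Concluding remarks.} For the Cantor set, the existence
of a Hausdorff Ramsey space depends on the set theory. For compact
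spaces of tightness at least $\beth_\om$ and infinitely many colors, it
does not. Two questions are left open. The first is whether ZFC alone
yields a Hausdorff space $Y$ such that $X\to(Y)^1_2$ fails for all
Hausdorff $X$. By Section \ref{twocolors}, in a model with no such $Y$
the Singular Cardinals Hypothesis fails and there is no strongly compact
cardinal. The second is whether an ordinal smaller than $\beth_\om$ can
provably take its place in Corollary \ref{nr}.

\begin{thebibliography}{99}

\bibitem{bss} Ju.~Bregman, B.~Shapirovskij and A.~\v Sostak,
\emph{On partition of topological spaces},
\v Casopis P\v est. Mat. \textbf{109} (1984), 27--53.

\bibitem{fms} M.~Foreman, M.~Magidor and S.~Shelah,
\emph{Martin's Maximum, saturated ideals, and non-regular ultrafilters.
Part I}, Ann. of Math. (2) \textbf{127} (1988), 1--47.

\bibitem{friedman} H.~Friedman, \emph{On closed sets of ordinals},
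Proc. Amer. Math. Soc. \textbf{43} (1974), 190--192.

\bibitem{hjs} A.~Hajnal, I.~Juh\'asz and S.~Shelah,
\emph{Splitting strongly almost disjoint families},
Trans. Amer. Math. Soc. \textbf{295} (1986), 369--387.

\bibitem{jech} T.~Jech, \emph{Set Theory}, third millennium edition,
Springer, 2003.

\bibitem{juhasz} I.~Juh\'asz, \emph{Cardinal Functions in Topology ---
Ten Years Later}, Mathematical Centre Tracts 123, Amsterdam, 1980.

\bibitem{kojman} M.~Kojman, \emph{Splitting families of sets in ZFC},
Adv. Math. \textbf{269} (2015), 707--725.

\bibitem{nr} J.~Ne\v set\v ril and V.~R\"odl,
\emph{Ramsey topological spaces}, in: General Topology and its Relations
to Modern Analysis and Algebra IV, Part B, Prague, 1977, 333--337.

\bibitem{sh460} S.~Shelah, \emph{The generalized continuum hypothesis
revisited}, Israel J. Math. \textbf{116} (2000), 285--321.

\bibitem{sh668} S.~Shelah, \emph{Anti-homogeneous partitions of a
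topological space}, Sci. Math. Jpn. \textbf{59} (2004), 203--255.

\bibitem{solovay} R.~M.~Solovay, \emph{Strongly compact cardinals and the
GCH}, in: Proceedings of the Tarski Symposium, Proc. Sympos. Pure Math.
25, Amer. Math. Soc., 1974, 365--372.

\bibitem{davies} D.~T.~Soukup and L.~Soukup, \emph{Infinite combinatorics
plain and simple}, J. Symb. Log. \textbf{83} (2018), 1247--1281.

\bibitem{soukup} L.~Soukup, \emph{Essentially disjoint families, conflict
free colorings and Shelah's revised GCH},
Acta Math. Hungar. \textbf{140} (2013), 293--303.

\bibitem{weiss1} W.~Weiss, \emph{Partitioning topological spaces}, in:
Topology, Vol.~II (Budapest, 1978), Colloq. Math. Soc. J\'anos Bolyai 23,
North-Holland, 1980, 1249--1255.

\bibitem{weiss2} W.~Weiss, \emph{Partitioning topological spaces}, in:
Mathematics of Ramsey Theory, Algorithms Combin. 5, Springer, 1990,
154--171.

\end{thebibliography}

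\end{document}
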